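\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Length}{\operatorname{Length}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bL}{\mathbb L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{remark}[theorem]{Remark}

\title[Length and ultraproducts by counting]{A short proof of the
Magidor--Shelah theorem on length and ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}
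\subjclass{Primary: 06Exx, 03E35; Secondary: 03E55}

\begin{document}

\begin{abstract}
Magidor and Shelah showed that an ultraproduct of Boolean algebras can have
smaller length than the ultraproduct of the lengths. We give a simpler proof
of their theorem, from the same hypotheses, in which a counting argument
replaces the analysis of Magidor forcing.
\end{abstract}

\maketitle

\section{Introduction}

The length of a Boolean algebra is the supremum of the sizes of its chains;
see Monk \cite{Mo}. Given Boolean algebras $B_i$ ($i<\kappa$) and an
ultrafilter $\cD$ on $\kappa$, one may ask whether
\[
\Big|\prod_{i<\kappa}\Length(B_i)/\cD\Big|\le
\Length\Big(\prod_{i<\kappa}B_i/\cD\Big). \tag{$*$}
\]
This is true for regular $\cD$ (Peterson \cite{Pe}), and there are ZFC examples
in which the inequality is strict (see \cite{GaSh}). Magidor and Shelah
\cite{MgSh} proved that $(*)$ can fail. Their main theorem, Theorem
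\ref{main} below, produces inaccessible cardinals whose ultraproduct has a
successor cardinal as its order type. (As in their paper, \emph{inaccessible}
means weakly inaccessible unless we say otherwise.)

Here we reprove that theorem. Let $F(\theta)$ be the least inaccessible above
$\theta$, and let $\lambda=F(\mu)$. We keep the plan of \cite{MgSh}: add
$\lambda$ Cohen subsets to $\mu$, add a club $\langle\mu_i:i<\kappa\rangle$ in
$\mu$, and collapse $\lambda$ to $\mu^{++}$. What changes is the proof that
$\prod_i F(\mu_i)/\cD$ has order type $\lambda$. The original argument
constructs a scale. To do so it looks inside the proof of an indestructibility
theorem, glues together functions from $\kappa$ different ultrapowers, and
analyses names for Magidor forcing \cite{Mg}. We only arrange that
$2^{\mu_i}=F(\mu_i)$. If $N$ is the ultrapower by $\cD$, the order type in
question is $F^N(\mu)$, and before the collapse we have
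\[
\lambda\le 2^\mu\le(2^\mu)^N=F^N(\mu)\le\lambda .
\]
The second inequality is the counting behind Silver's theorem \cite{Si}. The
last is the absoluteness observation with which the proof in \cite{MgSh} ends.
Easton's lemma then takes care of the collapse. For the algebras we use
disjoint sums, as suggested in the final remark of \cite{MgSh}, and count
their chains directly, without stationary sets.

The proof in \cite{MgSh} opens with a reduction, quoted from the literature, to
a ground model in which $\mu$ stays large after Cohen subsets are added.
Proposition \ref{prep} states the form of it that we need. For a reader who
grants this reduction, the proof is complete in \S2. In \S3 we also prove the
reduction, by known methods, so that the preservation of cardinals in the
theorem refers to the original universe.

The results of \cite{MgSh} were extended to other invariants by Shelah and
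Spinas \cite{ShSp}, whose measures also concentrate on
$\{\theta:2^\theta=F(\theta)\}$. Shelah \cite{Sh} extended them to
irredundance and to $\kappa=\aleph_1$.

\section{The main result}

\begin{definition}
\begin{enumerate}
\item $\Length(B)$ is the supremum of the sizes of the chains in $B$, and
$\Length^+(B)$ is the least cardinal that is not the size of a chain in $B$.
\item $F(\theta)$ is the least inaccessible above $\theta$. A forcing
\emph{preserves $F$} if this function is the same before and after it.
\item $\mu$ is \emph{$\lambda^+$-hypermeasurable} if it is the critical point
of an elementary embedding $j:V\to M$ with $M$ transitive and
$\cH(\lambda^+)\subseteq M$.
\end{enumerate}
\end{definition}

If $\lambda=F(\mu)$ in (3), then $M$ agrees that $\lambda=F(\mu)$, and so
$j(\mu)>\lambda^+$. Passing to a hull, we may assume as usual that
\[
M=\{j(f)(a): f\colon V_\mu\to V,\ a\in\cH(\lambda^+)\}
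\quad\text{and}\quad {}^\mu M\subseteq M. \tag{$\dagger$}
\]

\begin{theorem}[Magidor--Shelah]\label{main}
Let $\kappa$ be measurable and $2^{2^\kappa}<\chi<\mu$. Assume that
$\lambda=F(\mu)$ exists, that $\mu$ is $\lambda^+$-hypermeasurable, and that
$2^\nu=\nu^+$ for all $\nu\ge\mu$. Then there is a forcing $\bP$ which adds no
subsets of $\chi$, collapses only the cardinals in $(\mu^+,\lambda)$, and
forces the following.
\begin{enumerate}
\item[$(\alpha)$] $\mu$ is a strong limit of cofinality $\kappa$, and
$\mu^{++}=\lambda$.
\item[$(\beta)$] There is a strictly increasing continuous sequence
$\langle\mu_i:i<\kappa\rangle$ of singular strong limit cardinals above $\chi$,
cofinal in $\mu$, such that every $\lambda_i=F^V(\mu_i)$ is inaccessible and
$\prod_{i<\kappa}\lambda_i/\cD$ has order type $\mu^{++}$ for every normal
ultrafilter $\cD\in V$ on $\kappa$.
\end{enumerate}
\end{theorem}

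We use two standard facts, and the reduction mentioned in the introduction.

\begin{fact}[Easton's lemma; see \cite{Cu10}]\label{easton}
If $\bS$ is $\mu^+$-c.c.\ and $\bL$ is $\mu^+$-closed, then $\bS$ is
$\mu^+$-c.c.\ in $V^{\bL}$. In $V^{\bS}$ the intersection of any $\mu$ dense
open subsets of $\bL$ is dense, so $\bL$ adds no $\mu$-sequences to $V^{\bS}$.
\end{fact}

\begin{fact}[Radin \cite{Ra}; see {\cite[\S5.1]{Gi}}]\label{radin}
Let $j$ be as in $(\dagger)$ and let $2^\mu\le\lambda$, so that
$V_{\mu+2}\subseteq M$. The recursion
\[
u(0)=\mu,\qquad u(\alpha)=\{A\subseteq V_\mu: u{\restriction}\alpha\in j(A)\}
\]
continues for $(2^\mu)^+$ steps. Let $1<\rho<(2^\mu)^+$, $\chi<\mu$, and
$X\subseteq\mu$ with $\mu\in j(X)$. Below a suitable condition, Radin forcing
for $u{\restriction}\rho$ has the following properties.
\begin{enumerate}
\item[(a)] It has size at most $2^\mu$, is $\mu^+$-c.c., preserves cardinals,
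and adds no subsets of $\chi$.
\item[(b)] It adds a club $C\subseteq X$ of $\mu$ consisting of inaccessibles
of $V$. The value of $2^\theta$ is unchanged for $\theta\in C$. Regular
cardinals other than $\mu$ and the limit points of $C$ stay regular.
\item[(c)] If $\rho\le\chi$ is a regular cardinal, then $\mu$ gets cofinality
$\rho$.
\end{enumerate}
\end{fact}

By (b), $\mu$ remains a strong limit. Also $F$ is preserved, since no value of
$F$ is a limit of inaccessibles.

\begin{proposition}\label{prep}
Under the hypotheses of Theorem \ref{main} there is a forcing which preserves
cardinals and $F$, adds no subsets of $\chi$, and yields a model $V_0$ such
that:
\begin{enumerate}
\item in $V_0$, $\mu$ is strongly inaccessible and $|\alpha|^\mu<\lambda$ for
all $\alpha<\lambda$;
\item $\mu$ is $\lambda^+$-hypermeasurable in $V_0^{\bQ}$, where $\bQ$ adds
$\lambda$ Cohen subsets to $\mu$.
\end{enumerate}
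\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Pass to $V_0$ and force with $\bQ$. By (1) this preserves cardinals and $F$,
and makes $2^\mu=\lambda$. In $V_0^\bQ$ take $j$ as in $(\dagger)$. Since
$\cH(\lambda^+)\subseteq M$, the model $M$ satisfies $2^\mu=F(\mu)$. So Fact
\ref{radin} applies with
\[
\rho=\kappa\quad\text{and}\quad X=\{\theta<\mu:2^\theta=F(\theta)\}.
\]
Let $\bS\in V_0$ be $\bQ$ followed by this Radin forcing, and let
$W=V_0^{\bS}$. The forcing $\bS$ is $\mu^+$-c.c., and $W$ has the same
cardinals, the same $F$ and the same subsets of $\chi$ as $V$.

In $W$ the cardinal $\mu$ is a strong limit of cofinality $\kappa$. The strong
limit cardinals in $C$ above $\chi$ therefore contain a club of order type
$\kappa$. Let $\langle\mu_i:i<\kappa\rangle$ list the limit points of that
club. Each $\mu_i$ has cofinality less than $\kappa$, so it is singular. In $W$
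we have
\[
2^{\mu_i}=F(\mu_i)=\lambda_i\quad(i<\kappa),\qquad 2^\mu\ge F(\mu)=\lambda .
\]
Let $\cD\in V$ be a normal ultrafilter on $\kappa$. It remains one in $W$, as
no subsets of $\chi$ were added.

\begin{claim}
In $W$, the order type of $\prod_{i<\kappa}\lambda_i/\cD$ is $\lambda$.
\end{claim}

\noindent\emph{Proof of the Claim.} Work in $W$, and let $e:W\to N$ be the
ultrapower by $\cD$, with $N$ transitive. As $\mu$ is a strong limit,
$e(\alpha)<\mu$ for all $\alpha<\mu$. By continuity and normality,
$\langle\mu_i:i<\kappa\rangle$ represents $\sup_{i<\kappa}e(\mu_i)=\mu$. So by
{\L}o\'s's theorem the order type in question is $F^N(\mu)=(2^\mu)^N$.

The map $A\mapsto e(A)\cap\mu$ is an injection from $\mathcal P(\mu)$ into
$\mathcal P(\mu)^N$, because $e$ maps $\mu$ into $\mu$. Hence
$2^\mu\le(2^\mu)^N$. Finally, $\lambda$ is inaccessible in $W$ and therefore
in its inner model $N$. Thus
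\[
\lambda\le2^\mu\le(2^\mu)^N=F^N(\mu)\le\lambda,
\]
which proves the Claim.

\medskip
Let $\bL$ be the Levy collapse $\mathrm{Levy}(\mu^+,{<}\lambda)$ as computed in
$V_0$. There it is $\mu^+$-closed and, by (1), $\lambda$-c.c. Let $\bP$ be the
preparation followed by $\bS\times\bL$, so that $V^\bP=W^\bL$.

By Fact \ref{easton}, $\bL$ adds no $\mu$-sequences to $W$. So the cardinals
up to $\mu^+$, the stated properties of $\mu$, $\mu_i$ and $\lambda_i$, and the
ultraproduct itself are all unchanged. By the same fact $\bS\times\bL$ is
$\lambda$-c.c., so the cardinals from $\lambda$ on are preserved. Those in
$(\mu^+,\lambda)$ are collapsed, so $\lambda=\mu^{++}$.
\end{proof}

\begin{remark}
The Claim depends only on the cardinal arithmetic of $W$, and not on how $W$
was obtained. It does not give the scale constructed in \cite{MgSh}, which the
theorem does not require.
\end{remark}

We turn to the algebras. For regular $\theta>\aleph_0$, let $B(\theta)$ be the
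algebra of subsets of $\{(\alpha,\beta):\beta<\alpha<\theta\}$ generated by the
sets $x_{\alpha,\gamma}=\{\alpha\}\times\gamma$, for
$\gamma\le\alpha<\theta$. The \emph{support} of $b\in B(\theta)$ is its
projection to the first coordinate. Either $b$ or its complement has finite
support. Each column of $b$ is a finite union of intervals, so fewer than
$\theta$ elements have any given finite support.

\begin{proposition}\label{alg}
Let $\cD$ be any ultrafilter on $\kappa$, and let $\lambda$ and $\lambda_i$
$(i<\kappa)$ be uncountable regular cardinals. Assume that
$\prod_i\lambda_i/\cD$ has size $\lambda$ and that its proper initial segments
are smaller. Then
\[
\Length^+(B(\lambda_i))=\lambda_i\quad\text{and}\quad
\Length^+\Big(\prod_{i<\kappa}B(\lambda_i)/\cD\Big)=\lambda .
\]
\end{proposition}

\begin{proof}
The first equality is the second for a principal ultrafilter. For the second,
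note that
$\langle\gamma_i\rangle/\cD\mapsto\langle x_{\alpha_i,\gamma_i}\rangle/\cD$
embeds the initial segment below $\langle\alpha_i\rangle/\cD$ as a chain. So
there are chains of every size less than $\lambda$.

Suppose there is a chain of size $\lambda$. After thinning it and perhaps
taking complements, each member is represented by a sequence of sets with
finite supports. The sizes of these supports give an element of
$\omega^\kappa/\cD$, which is a proper initial segment of
$\prod_i\lambda_i/\cD$. So $\lambda$ many members give the same element. Being
comparable, any two of them have the same supports modulo $\cD$. But the number
of elements with prescribed finite supports is at most $|\prod_i\nu_i/\cD|$ for
some $\nu_i<\lambda_i$. This is less than $\lambda$, a contradiction.
\end{proof}

Theorem \ref{main} and Proposition \ref{alg} give the failure of $(*)$.

\begin{conclusion}
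In the model of Theorem \ref{main}, for $B_i=B(\lambda_i)$ and $\cD$ normal,
\[
\Length\Big(\prod_{i<\kappa}B_i/\cD\Big)=\mu^+<\mu^{++}
=\Big|\prod_{i<\kappa}\Length(B_i)/\cD\Big| .
\]
This is therefore consistent relative to a cardinal $\mu$ which is
$\lambda^+$-hypermeasurable for some strongly inaccessible $\lambda>\mu$. (Such
a $\mu$ is a limit of measurables, and the usual iteration forcing GCH
preserves the assumption.) The chains exhibited above are well ordered for
normal $\cD$, so the same holds with depth in place of length.
\end{conclusion}

\section{The preparation}

We prove Proposition \ref{prep}. The method is Woodin's, as developed by
Cummings \cite{Cu92} and by Honzik \cite{Ho}, who proves a statement of this
kind under full GCH. Our auxiliary forcing is a power of Cohen forcing reduced
modulo the club filter, where Woodin uses an ultrapower. For the basic facts on
Easton iterations and on lifting embeddings see \cite{Cu10}.

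We first make an extra assumption, which is trivial under full GCH and is
removed in Lemma \ref{club}:
\[
\text{there is a club $C$ of $\mu$ such that $2^\delta=\delta^+$ for all
$\delta\in C$.} \tag{$\otimes$}
\]

\begin{proof}[Proof of Proposition \ref{prep} assuming $(\otimes)$]
We may assume $\min C>\chi$. Note that $\lambda$ is strongly inaccessible.

\smallskip\noindent\emph{The forcing.}
Let $\theta$ be strongly inaccessible with $2^\theta=\theta^+$. Let
$\bQ_\theta$ consist of the partial functions from $F(\theta)$ to $2$ of size
less than $\theta$. Let $\bT_\theta$ consist of all functions
$t:\theta\to\bQ_\theta$, where $t'$ extends $t$ if
$t'(\zeta)\supseteq t(\zeta)$ for a club of $\zeta<\theta$.

Then $\bT_\theta$ is $\theta^+$-closed. Indeed, given an increasing sequence of
at most $\theta$ conditions $t_\alpha$, the union
$\bigcup_{\alpha<\zeta}t_\alpha(\zeta)$ lies in $\bQ_\theta$ for all $\zeta$ in
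a diagonal intersection of clubs. Also $\bT_\theta$ is $\theta^{++}$-c.c.\ by
the $\Delta$-system lemma: a condition mentions at most $\theta$ points of
$F(\theta)$, and there are only $\theta^+$ possible restrictions to a root.
Forcing with $\bT_\theta$ first, we see that $\bQ_\theta\times\bT_\theta$
preserves cofinalities. It is also $\theta$-closed.

Let $E$ be the set of strongly Mahlo cardinals in $C\cup\{\mu\}$. Iterate with
Easton support, using $\bQ_\theta\times\bT_\theta$ at each $\theta\in E$. Write
$\bP_\delta$ for the part below $\delta$. For $\theta\in E$ this part has size
at most $\theta$ and is $\theta$-c.c., so the assumptions on $\theta$ still
hold at stage $\theta$. No subsets of $\chi$ are added.

The iteration preserves cofinalities, hence cardinals and $F$. For suppose a
regular $\nu$ gets cofinality $\xi<\nu$, and let $\delta=\sup(E\cap(\xi+1))$.
Then $|\bP_\delta|\le\xi$; if $\delta$ is singular, this is because
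$|\bP_\delta|\le2^\delta=\delta^+\le\xi$. So $\nu$ is regular after
$\bP_\delta$, and also after stage $\delta$. The rest of the iteration is
$\xi^+$-closed, a contradiction.

Write $\bQ=\bQ_\mu$ and $\bT=\bT_\mu$, and let $G*(g\times h)$ be generic for
$\bP_\mu*(\bQ\times\bT)$. Put $V_0=V[G][h]$ and $V_1=V_0[g]$. As
$|\bP_\mu|=\mu$ and $\bT$ adds no $\mu$-sequences, (1) holds and $\bQ$ is the
Cohen forcing of $V_0$. It remains to show that $\mu$ is
$\lambda^+$-hypermeasurable in $V_1$.

Take $j:V\to M$ as in $(\dagger)$. From now on $V_\mu$, $H=\cH(\lambda^+)$ and
$H_\zeta=\cH(F(\zeta)^+)$ are computed in $V$. Thus $|H_\zeta|<\mu$ for
$\zeta<\mu$, and $j(\langle H_\zeta:\zeta<\mu\rangle)_\mu=H$. The forcing
$j(\bP_\mu)$ is $\bP_\mu*(\bQ\times\bT)$ followed by a tail which, in
$M'=M[G][g][h]$, is closed under sequences of length $|H|^M$.

By the chain conditions of $\bP_\mu$ and $\bQ$ and the closure of $\bT$, the
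model $M'$ is closed under $\mu$-sequences in $V_1$. It contains
$\cH(\lambda^+)^{V_1}$, since nice names for subsets of $\lambda$ lie in $H$.
So it suffices to lift $j$, inside $V_1$, to an embedding of $V_1$ into an
extension of $M'$. We do this in three steps. After each lift, every element of
the target is still of the form $j(f)(a)$, with $a\in H$ and $f$ a function on
$V_\mu$ in the enlarged domain.

\smallskip\noindent\emph{Lifting to $V[G]$.}
Every dense open subset of $j(\bP_\mu)$ in $M$ is $j(f)(a)$ for some $a\in H$
and one of the $\mu^+$ functions $f$ from $V_\mu$ to the dense open subsets of
$\bP_\mu$. For fixed $f$, the dense open subsets of the tail induced by the
sets $j(f)(a)$, $a\in H$, have dense intersection, by closure in $M'$. The tail
is $\mu^+$-closed in $V_1$, so there we can meet all these $\mu^+$
intersections. This gives an $M$-generic $G^*\subseteq j(\bP_\mu)$ extending
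$G*(g\times h)$, and a lift $j:V[G]\to M[G^*]$. The model $M[G^*]$ is again
closed under $\mu$-sequences in $V_1$.

\smallskip\noindent\emph{Lifting to $V[G][g]$.}
Regard $g$ as a function from $\lambda$ to $2$. For $t\in h$, let $q_t$ be
obtained from $j(t)(\mu)\in j(\bQ)$ by resetting the value at each point
$j(\alpha)$ of its domain to $g(\alpha)$. Only the at most $\mu$ ordinals
$\alpha\in\bigcup_\zeta\dom t(\zeta)$ are involved, so $q_t\in M[G^*]$.

As $\mu$ belongs to the $j$-image of every club of $\mu$, the $q_t$ generate a
filter $g^*$ on $j(\bQ)$. If $p\in g$, then by density some $t\in h$ has
$\dom p\subseteq\dom t(\zeta)$ for all $\zeta$, and so $j(p)\subseteq q_t$.
Hence $j$ will lift once we know that $g^*$ is generic over $M[G^*]$.

Let $j(f)(a)$ be a dense open subset of $j(\bQ)$. We may assume that each
$f(x)$ is dense open in $\bQ$. Work in $V[G]$, and fix an infinite $\zeta<\mu$.
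The set $O_\zeta=\bigcap_{x\in H_\zeta}f(x)$ is dense open. Let $O'_\zeta$ be
the set of conditions that lie in $O_\zeta$ however we alter their values at
$|\zeta|$ or fewer points.

The set $O'_\zeta$ is dense. To see this, start from any condition and build an
increasing chain $\langle p_\alpha:\alpha<|\zeta|^+\rangle$ such that
$p_{\alpha+1}$ lies in $O_\zeta$ however it is altered on $\dom p_\alpha$. This
is possible because there are fewer than $\mu$ such alterations and $\bQ$ is
$\mu$-closed. The union of the chain is in $O'_\zeta$, as any $|\zeta|$ points
of its domain lie in a single $\dom p_\alpha$.

By genericity, some $t\in h$ has $t(\zeta)\in O'_\zeta$ for all infinite
$\zeta$. By elementarity, $j(t)(\mu)$ lies in $\bigcap_{x\in H}j(f)(x)$ however
it is altered, within $M[G^*]$, at $\mu$ or fewer points. In particular
$q_t\in j(f)(a)$, as required.

\smallskip\noindent\emph{Lifting to $V_1$.}
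Let $j(f)(a)\in M[G^*][g^*]$ be a dense open subset of $j(\bT)$, with each
$f(x)$ dense open in $\bT$. By Fact \ref{easton}, some $t\in h$ lies in
$\bigcap_{x\in V_\mu}f(x)$, and then $j(t)\in j(f)(a)$. So $j[h]$ generates a
generic filter, and $j$ lifts to $V_1$.
\end{proof}

Assumption $(\otimes)$ was used only to see that the inverse limits collapse
no cardinals. It can be arranged by Radin forcing with a repeat point, a device
for preserving large cardinals that goes back to Radin \cite{Ra} and Mitchell
\cite{Mi}. The next lemma completes the proof of Proposition \ref{prep}.

\begin{lemma}\label{club}
Under the hypotheses of Theorem \ref{main} there is a forcing which preserves
these hypotheses, preserves cardinals and $F$, adds no subsets of $\chi$, and
forces $(\otimes)$.
\end{lemma}

\begin{proof}
Take $j$ and $u$ as in Fact \ref{radin}. The filters
$\bigcap_{0<\alpha<\rho}u(\alpha)$ decrease as $\rho<\mu^{++}$ grows, and
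$V_\mu$ has only $\mu^+$ subsets. So for some $\rho>1$ the $\rho$-th filter
$\cF$ is contained in $u(\rho)$. Write $u$ for $u{\restriction}\rho$; then
$u\in j(A)$ for all $A\in\cF$. Let $\bR$ be the forcing of Fact \ref{radin} for
$X=\{\delta<\mu:2^\delta=\delta^+\}$, and let $K\subseteq\bR$ be generic. By
that fact, only the hypermeasurability of $\mu$ in $V[K]$ needs proof.

We recall the following from \cite[\S5.1]{Gi}. A condition has the form
$s^\frown(u,A)$, with $s\in V_\mu$ and $A\in\cF$. The filter $\cF$ is
$\mu$-complete and closed under diagonal intersections. A condition is extended
by shrinking its sets and inserting measure sequences $w$ taken from them, and
the forcing then factors at $w$. Any statement can be decided by shrinking
alone (the Prikry property).

For $A\in\cF$ put $A^+=\{w\in j(A):w(0)>\lambda^+\}$. Every $B\in j(\cF)$
contains some $A^+$: write $B=j(f)(a)$ with $f:V_\mu\to\cF$, and let $A$ be the
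diagonal intersection of the sets $f(x)$. For $p=s^\frown(u,A)$ in $\bR$, put
\[
p^+=p^\frown(j(u),A^+).
\]
This extends $j(p)$ in $j(\bR)$, since $u\in j(A)$. The map $p\mapsto p^+$ is
order preserving, and below $p^+$ the forcing $j(\bR)$ is the product of $\bR$
below $p$ with an upper factor. We claim:
\begin{enumerate}
\item[$(\oplus)$] if $\tau\in M$ is a $j(\bR)$-name for an ordinal below
$\lambda^+$, then $p^+$ decides $\tau$ for densely many $p\in\bR$.
\end{enumerate}
By the Prikry property and the $j(\mu)$-completeness of $j(\cF)$, one condition
$(j(u),B)$ of the upper factor decides all the statements ``$q$ forces
$\tau=\beta$'', for $q\in\bR$ and $\beta<\lambda^+$. Choose $A$ with
$A^+\subseteq B$. For densely many $q$, one of these statements is decided
positively and the last set of $q$ is contained in $A$. For such $q$ the
condition $q^+$ decides $\tau$. This proves $(\oplus)$.

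In $V[K]$, let $N$ be the quotient of the class of $j(\bR)$-names in $M$ by the
filter generated by $\{p^+:p\in K\}$. By $(\oplus)$ this filter decides every
statement. So, by the maximum principle, a formula holds in $N$ if and only if
some $p^+$ with $p\in K$ forces it. Since $p^+$ extends $j(p)$, the formula
$k(\sigma_K)=[j(\sigma)]$ defines an elementary embedding $k:V[K]\to N$.

By $(\oplus)$ again, the ordinals of $N$ below $\lambda^+$ are standard. Hence
$k$ has critical point $\mu$, and $k(\mu)>\lambda^+$. A nice $\bR$-name
$\sigma$ for a subset of $\lambda$ belongs to $M$. Read as a name for the lower
factor, it represents $\sigma_K$ in $N$. So $H'=\cH(\lambda^+)^{V[K]}$ lies in
the well-founded part of $N$.

Finally consider the elementary submodel
\[
\{k(f)(a): a\in H',\ f\in V[K]\text{ a function on }(V_\mu)^{V[K]}\}
\]
of $N$. It contains $H'$ and the range of $k$, and it is well founded. Indeed,
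a descending sequence $\langle k(f_n)(a_n):n<\omega\rangle$ would itself belong
to $N$, since $k(\langle f_n:n<\omega\rangle)$ and
$\langle a_n:n<\omega\rangle\in H'$ do. This is impossible, as $N$ satisfies
Foundation. Composing $k$ with the transitive collapse of the submodel shows
that $\mu$ is $\lambda^+$-hypermeasurable in $V[K]$.
\end{proof}

\end{document}
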